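\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\bW}{\mathbf W}
\newcommand{\bGam}{\mathbf\Gamma}
\newcommand{\I}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\ut}{{\underline t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
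\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The exact price of partial information]{The exact price of partial information in BSDEs and quadratic hedging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a BSDE under partial information the control is adapted to a given subfiltration. We optimize over all subfiltrations that carry at most $R$ nats of mutual information about the market, and we find the best achievable accuracy, with its exact constant, as $R\to\infty$. No Markov or Gaussian structure is assumed, and jumps and free side information are allowed. For a general local loss the constant is determined by the ground state energies of random Schr\"odinger operators. For quadratic losses it is explicit, and every efficient policy has asymptotically Gaussian errors. We deduce the first-order price of information in risk-minimization, local risk-minimization, mean-variance hedging and nonlinear stochastic control. For a Black--Scholes call the minimal hedging variance is asymptotic to $(\sigma\cdot\mathrm{Vega})^2/(2R)$.
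\end{abstract}

\maketitle

\section{Introduction}

This paper determines how accurately a backward stochastic differential equation (BSDE) can be solved, and a contingent claim hedged, with a limited amount of information. It also identifies information that achieves this accuracy.

Partial information is described by a filtration $\bH$ contained in the full filtration $\bF$. Ceci, Cretarola and Russo \cite{ccr1,ccr2} studied the equation
\begin{equation}\label{bsde}
Y^\bH_t=\xi+\int_t^Tf(s,Y^\bH_{s-},Z^\bH_s)\,\ud\langle M\rangle_s-\int_t^TZ^\bH_s\,\ud M_s-(O^\bH_T-O^\bH_t),
\end{equation}
where $M$ is a square-integrable martingale, $Z^\bH$ is $\bH$-predictable, and $O^\bH_T$ is orthogonal to all integrals of $\bH$-predictable processes against $M$. They proved well-posedness for every $\bH$ and identified $Z^\bH$, for a linear driver, with a locally risk-minimizing strategy. Their theory does not say how much is lost in passing from $\bF$ to $\bH$, or which of the many possible subfiltrations an agent should acquire.

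We measure the size of $\bH$ by its mutual information $\cI(\bH)$ with the market, conditionally on what can be observed for free. This is the standard measure in the theory of rational inattention \cite{sims}; see \cite{pz} for a recent portfolio model with free prices and a capacity-limited signal. Let $Z=Z^\bF$ be the control under full information, let $\Gamma$ be its volatility in the directions that are not freely observed, and let $\ud\langle M\rangle_t=a_t\,\ud t$. Theorem \ref{th:bsde} states that
\begin{equation}\label{intro}
\lim_{R\to\infty}R\inf_{\cI(\bH)\le R}\E\int_0^T|Z^\bH_t-Z_t|^2\,\ud\langle M\rangle_t
=\frac12\Big(\E\int_0^T\sqrt{a_t}\,|\Gamma_t|\,\ud t\Big)^2 .
\end{equation}
The infimum is over all subfiltrations, and it is asymptotically attained by observations in white noise. The drift and the jumps of $Z$ do not affect the limit.

Formula \eqref{intro} comes from our main result, Theorem \ref{th:main}, which covers vector-valued controls, nonquadratic losses and controls that change the probability measure. Behind it is an inequality valid for arbitrary subfiltrations (Proposition \ref{prop:lower}): after rescaling, the information used by a policy is at least half the integrated Fisher information of the local law of its error. Proposition \ref{prop:upper} constructs policies that match this bound.

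The closest earlier results belong to causal rate-distortion theory, which goes back to Gorbunov and Pinsker \cite{gp}. Explicit bounds and solutions are available for linear systems, see \cite{kh,tsu,nxkd}. For nonlinear systems in discrete time, \cite{ack} relates the communication rate to a minimization of directed information. Leighton, Betancourt, Emonet, Machta and Abbott \cite{lbema} bound the information rate needed to hold a system in a steady state. For diffusions their bound involves the Fisher information of that state, and they compute the resulting trade-offs from Schr\"odinger ground states. Our local problem \eqref{lambda} is this stationary problem for a free Brownian motion. What is new here is the proof that it gives the exact asymptotics of general finite-horizon, non-Markovian problems, together with the consequences for BSDEs and hedging. Reductions to local Brownian problems are known for other constraints: see Dereich \cite{der} for noncausal coding of diffusions, Fukasawa \cite{fuk} for discrete rebalancing, and Cai, Rosenbaum and Tankov \cite{crt} for tracking with intervention costs. Our lower bound uses a time reversal, in the spirit of information thermodynamics (see \cite{hs}). The upper bound uses the classical estimate for the Gaussian channel \cite{dun,kzz}.

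On the financial side we obtain the exact first-order effect of an information budget on risk-minimization, on local risk-minimization and, for a deterministic mean-variance tradeoff, on mean-variance hedging. All the results are asymptotic in the budget. They concern filtrations of finite information, so they do not apply to exact observations of the hidden noise, whether delayed or taken at discrete dates.

Section \ref{sec:main} sets up the problem, proves the main theorem and specializes it to quadratic losses, stochastic control and equation \eqref{bsde}. Section \ref{sec:fin} treats hedging. Three auxiliary lemmas are proved in Appendix \ref{sec:tech}.

\section{Backward stochastic differential equations under an information constraint}\label{sec:main}

We work on a probability space $(\Omega,\F,\Q)$ with a filtration $\bF=(\F_t)_{0\le t\le T}$, where $\F=\F_T$. All filtrations are augmented to satisfy the usual conditions. We are given:
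\begin{itemize}
\item a \emph{market filtration} $\bG\subseteq\bF$ and a $\bG$-adapted process $\bW=(X,W)$ with values in $\R^{d_0}\times\R^d$. The component $X$ is observed for free, and $d_0=0$ is allowed. The filtration $\bG$ may be larger than that of $\bW$, and may for instance carry jumps;
\item a \emph{measurement noise} $B=(B^1,B^2)$ with values in $\R^m\times\R^m$, independent of $\G_T$, such that $(\bW,B)$ is a standard $\bF$-Brownian motion;
\item a bounded field $b_t(u)\in\R^{d_0+d}$, $u\in\R^m$, called the \emph{drift}.
\end{itemize}
A \emph{field} is a function on $\Omega\times[0,T]\times\R^m$ that is $\bG$-predictable in $(\omega,t)$ and continuous in its last variable. For processes, convergence in measure and tightness refer to $\Q\otimes\ud t$. The letter $c$ denotes a constant that may change from line to line.

For an $\bF$-predictable process $\theta$ with values in $\R^m$, put
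\[
D^\theta=\mathcal E\Big(\int b_t(\theta_t)\cdot\ud\bW_t\Big),\qquad \ud\P^\theta=D^\theta_T\,\ud\Q ,
\]
and let $\E^\theta$ be the expectation under $\P^\theta$. If $b$ does not depend on $u$, we simply write $\P$ and $\E$. Since $b$ is bounded, $D_T^\theta$ and $1/D^\theta_T$ are bounded in every $L^r(\Q)$, $r<\infty$, uniformly in $\theta$. Moreover, $D^\theta_T\to D^Z_T$ in all these spaces if $\theta\to Z$ in measure.

\begin{definition}
A \emph{policy} is a pair $\pi=(\bH,\theta)$, where $\bH\subseteq\bF$ is a filtration to which $X$ is adapted and $\theta$ is an $\bH$-predictable process in $\R^m$. Its \emph{information} is
\[
\cI(\pi)=\sup I(A;U\mid X).
\]
Here $I$ is conditional mutual information under $\P^\theta$, in nats, and the supremum is over all $\G_T$-measurable $A$ and $\cH_T$-measurable $U$ with values in Polish spaces. If $b$ does not depend on $u$, we write $\cI(\bH)$.
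\end{definition}

We may always include the path of $X$ in $A$. Let $H(\cdot\,|\,\cdot)$ denote relative entropy, and let $\nu$ be the conditional law of $U$ given $X$ under $\P^\theta$. We use the following standard facts, see \cite{pw}:
\begin{gather}
H(\P^\theta_{A,U}\,|\,\Q_A\otimes\nu)=I(A;U\mid X)+H(\P^\theta_A\,|\,\Q_A),\label{chain}\\
I(A;U\mid X)\le H(\P^\theta_{A,U}\,|\,\nu_1\otimes\nu_2)\quad\text{for all probability laws }\nu_1,\nu_2.\label{prod}
\end{gather}
Also, adjoining to $U$ a variable with $N$ values increases $I(A;U\mid X)$ by at most $\log N$.

Next we describe the processes that a policy tries to follow. Extend all processes by zero to negative times, and set
\[
\|V\|_p=\Big\|\Big(\int_0^T|V_t|^2\ud t\Big)^{1/2}\Big\|_{L^p(\Q)},\qquad
\cN_p(V)=\limsup_{\delta\downarrow0}\delta^{-1/2}\|V_\cdot-V_{\cdot-\delta}\|_p .
\]
The seminorm $\cN_p$ measures quadratic variation by regularization, as in \cite{rv}. A process is \emph{elementary} if, on each interval $(t_i,t_{i+1}]$ of a deterministic finite partition, it equals a $\G_{t_i}$-measurable variable with finitely many values. A \emph{step process} is a finite sum $J_t=\sum_jv_j\I_{\{\tau_j\le t\}}$, with $v_j\in\R^m$ and $\bG$-stopping times $\tau_j$. We call $V$ \emph{$p$-negligible} if $\inf_J\cN_p(V-J)=0$, the infimum being over step processes.

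\begin{definition}\label{def:reg}
A $\bG$-predictable process $Z$ in $\R^m$ is a \emph{regular target} if there are $p>2$ and a $\bG$-predictable matrix process $\bGam=(\Gamma^0,\Gamma)$ such that $\|Z\|_p+\|\bGam\|_p<\infty$ and
\[
Z-\int\Gamma^0\,\ud X-\int\Gamma\,\ud W
\]
is $p$-negligible. We call $\Gamma$ the \emph{hidden volatility} of $Z$.
\end{definition}

\begin{example}\label{ex:reg}
Let $Z$ be the process of left limits of a $(\Q,\bG)$-semimartingale of class $\mathcal H^p$, $p>2$, with initial value in $L^p$ and continuous martingale part $\int\bGam\,\ud\bW$. Then $Z$ is regular by Lemma \ref{lem:negl}. No continuity or nondegeneracy of $\bGam$ is needed, and the jumps may have infinite variation. One may also add any predictable $V$ with $\|V\|_p<\infty$ and $\cN_p(V)=0$, so $Z$ need not be a semimartingale.
\end{example}

An error $v=Z_t-\theta_t$ is penalized at the rate $g_t(v)$, where $g$ is a field.

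\begin{ass}\label{ass:g}
There are $q\in(0,2]$, a strictly positive measurable process $\gamma$, a random variable $\zeta$ with moments of all orders, and a field $\varphi$ such that, $(\Q\otimes\ud t)$-a.e.,
\begin{enumerate}
\item[(i)] $\gamma_t(|v|^q\wedge1)\le g_t(v)\le\zeta|v|^q$ for all $v\in\R^m$;
\item[(ii)] $r^{-q}g_t(rv)\to\varphi_t(v)$ as $r\downarrow0$, locally uniformly in $v$.
\end{enumerate}
\end{ass}

The loss of a policy and the minimal loss with budget $R$ are
\[
\cL(\pi)=\E^\theta\int_0^Tg_t(Z_t-\theta_t)\,\ud t,\qquad \cD(R)=\inf\{\cL(\pi):\cI(\pi)\le R\}.
\]

\subsection{The optimal trade-off}
Throughout this subsection $Z$ is a regular target and Assumption \ref{ass:g} holds. For an $m\times d$ matrix $\Gamma$ and a probability measure $\mu$ on $\R^m$, define the Fisher information of $\mu$ along $\Gamma$ by
\[
\cJ(\Gamma,\mu)=\sup_{\Phi\in C_c^\infty(\R^m;\R^d)}\int\big(2\tr(\nabla\Phi\,\Gamma)-|\Phi|^2\big)\,\ud\mu .
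\]
For a smooth positive density $\rho$ it equals $\int|\Gamma^\top\nabla\log\rho|^2\rho\,\ud v$. Writing $\mu(\varphi)=\int\varphi\,\ud\mu$, we set
\begin{equation}\label{lambda}
\lambda(\Gamma,\varphi)=\inf_\mu\Big\{\frac12\cJ(\Gamma,\mu)+\mu(\varphi)\Big\},\qquad
\Lambda=\E^Z\int_0^T\lambda(\Gamma_t,\varphi_t)\,\ud t .
\end{equation}
Taking $\mu$ standard Gaussian shows that $\Lambda<\infty$. The substitution $\mu=\psi^2\ud v$ identifies $\lambda(\Gamma,\varphi)$ with the bottom of the spectrum of $-2\tr(\Gamma\Gamma^\top\nabla^2)+\varphi$, although the proofs do not use this.

We consider families of policies indexed by a parameter $\kappa\to\infty$, possibly along a sequence, and we usually omit the index. Their \emph{rescaled errors} are
\[
e_t=\sqrt\kappa\,(Z_t-\theta_t).
\]
A family of processes $e$ has \emph{profile} $\mu$, where $\mu=(\mu_t)$ is a $\bG$-predictable process of probability measures on $\R^m$, if
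\[
\E^\Q\int_0^T\Psi_t(e_t)\,\ud t\longrightarrow\E^\Q\int_0^T\mu_t(\Psi_t)\,\ud t
\]
for every bounded field $\Psi$. This is stable convergence on $\Omega\times[0,T]$, so every tight sequence has a subsequence with a profile \cite[Chapters 2 and 3]{hl}. If the rescaled errors have profile $\mu$, then $\theta\to Z$ in measure. Since $D^Z$ is $\bG$-predictable, it follows that
\begin{equation}\label{profile}
\E^\theta\int_0^T\Psi_t(e_t)\,\ud t\longrightarrow\E^Z\int_0^T\mu_t(\Psi_t)\,\ud t .
\end{equation}

The lower bound rests on a change of measure that runs a random walk backward in time.

\begin{lemma}\label{lem:gauss}
Let $\eta_1,\dots,\eta_n$ be independent standard Gaussian vectors in $\R^d$, let $S_j=\eta_1+\dots+\eta_j$, and let $F_2,\dots,F_n:\R^d\to\R^d$ be Borel functions. Then $\exp(\ell)$ has mean one, where
\begin{equation}\label{ell}
\ell=\sum_{j=2}^n\Big(\eta_j\cdot F_j(S_j)-\frac12|F_j(S_j)|^2\Big)+\frac{|\eta_1|^2}2-\frac{|S_n|^2}{2n}-\frac d2\log n .
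\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_r$ be the density of $N(0,r\,\mathrm{Id})$. The density of $(S_1,\dots,S_n)$, multiplied by $\exp(\ell)$, is
\[
\phi_n(s_n)\prod_{j=2}^n\phi_1\big(s_j-F_j(s_j)-s_{j-1}\big).
\]
Integrating over $s_1,s_2,\dots,s_n$, in this order, gives one.
\end{proof}

\begin{proposition}\label{prop:lower}
If the rescaled errors of a family of policies have profile $\mu$, then
\[
\liminf_{\kappa\to\infty}\frac{\cI(\pi)}\kappa\ge\frac12\,\E^Z\int_0^T\cJ(\Gamma_t,\mu_t)\,\ud t .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first note that, as $h\downarrow0$,
\begin{equation}\label{tangent}
h^{-1/2}\big(Z_{t+h}-Z_t-\bGam_t(\bW_{t+h}-\bW_t)\big)\I_{\{t\le T-h\}}\longrightarrow0\quad\text{in measure.}
\end{equation}
Indeed, write $Z=\int\bGam\,\ud\bW+J+V$, with $J$ a step process. The stochastic integral satisfies \eqref{tangent} in $L^2(\Q\otimes\ud t)$, by the It\^o isometry and the continuity of translations. The increments of $J$ vanish outside a set of times of length $O(h)$. The $L^2$ norm of the contribution of $V$ is asymptotically at most $\cN_p(V)$, which can be made arbitrarily small.

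\textbf{Step 2.} Let $(\Phi_t)$ be a $\bG$-predictable process with finitely many values in $C_c^\infty(\R^m;\R^d)$, such that $\Gamma_t$ is bounded on $\{\Phi_t\ne0\}$. The field
\[
\Psi_t(v)=\tr\big(\nabla\Phi_t(v)\Gamma_t\big)-\tfrac12|\Phi_t(v)|^2
\]
is bounded and uniformly Lipschitz in $v$. Fix $\eps>0$ and $n\ge2$, and put $h=\eps/\kappa$ and $\delta=nh$. For $t\le T-\delta$ and $t_j=t+jh$, let $\ell_t$ be given by \eqref{ell} with
\begin{gather*}
\eta_j=h^{-1/2}(W_{t_j}-W_{t_{j-1}}),\qquad F_j(s)=\sqrt\eps\,\Phi_t(y_{t,j}+\sqrt\eps\,\Gamma_ts),\\
y_{t,j}=\sqrt\kappa\,\big(Z_t+\Gamma^0_t(X_{t_{j-1}}-X_t)-\theta_{t_{j-1}}\big).
\end{gather*}

Fix $s\in[0,\delta)$ and let $t$ range over $\mathcal T_s=\{s,s+\delta,\dots\}\cap[0,T-\delta]$. Let $A$ consist of the path of $\bW$ and the variables $(Z_t,\bGam_t,\Phi_t)$, $t\in\mathcal T_s$. Let $U$ consist of the finitely many values of $\theta$ that occur in these $\ell_t$. Then $\sum_{t\in\mathcal T_s}\ell_t$ is a function of $(A,U)$. Under the measure $\Q_A\otimes\nu$ of \eqref{chain}, the variable $U$ is generated from $X$ and independent randomness. Hence the increments of $W$ after $t$ are independent of $\G_t\vee\sigma(X,U)$. Applying Lemma \ref{lem:gauss} conditionally to each block, starting from the last, we find that $\exp(\sum_{t\in\mathcal T_s}\ell_t)$ has mean one under $\Q_A\otimes\nu$. The Donsker--Varadhan inequality and \eqref{chain} now give
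\[
\sum_{t\in\mathcal T_s}\E^\theta[\ell_t]\le\cI(\pi)+H(\P^\theta|\,\Q)\le\cI(\pi)+\tfrac12T\|b\|_\infty^2 .
\]
We average over $s$ and use $\kappa\delta=n\eps$ to obtain
\begin{equation}\label{dv}
\frac{\cI(\pi)}\kappa\ge\frac1{n\eps}\int_0^{T-\delta}\E^\theta[\ell_t]\,\ud t+o(1).
\end{equation}

\textbf{Step 3.} Put $\hat e_{t,j}=y_{t,j}+\sqrt\eps\,\Gamma_tS_j$. Then
\[
\ell_t=\eps\sum_{j=2}^n\Psi_t(\hat e_{t,j})-\frac d2\log n+r_t,
\]
where
\[
r_t=\sum_{j=2}^n\big(\eta_j\cdot F_j(S_j)-\Div F_j(S_j)\big)+\frac{|\eta_1|^2}2-\frac{|S_n|^2}{2n}.
\]
Because $\theta$ is $\bF$-adapted, the function $F_j$ is $\F_{t_{j-1}}$-measurable, as is $S_{j-1}$. Gaussian integration by parts in $\eta_j$ therefore yields $\E^\Q[r_t|\F_t]=0$. Also $\E^\Q[r_t^2]$ is bounded uniformly in $t$ and $\kappa$. Consequently
\[
|\E^\theta[r_t]|=\big|\E^\Q[(D^\theta_{t+\delta}-D^\theta_t)r_t]\big|\le c\sqrt\delta\longrightarrow0 .
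\]
By \eqref{tangent}, $\hat e_{t,j}-e_{t_{j-1}}-\sqrt\eps\,\Gamma_t\eta_j\to0$ in measure. Translations are continuous in measure, so $\sup_v|\Psi_t(v)-\Psi_{t_{j-1}}(v)|\to0$ in measure as well. Combining these facts with \eqref{profile} and \eqref{dv}, we get
\[
\liminf\frac{\cI(\pi)}\kappa\ge\frac{n-1}n\,\E^Z\int_0^T\mu_t(\Psi_t)\,\ud t-c\sqrt\eps-\frac{Td\log n}{2n\eps},
\]
where $c$ does not depend on $n$ or $\eps$. Letting $n\to\infty$ and then $\eps\to0$ gives the lower bound $\E^Z\int_0^T\mu_t(\Psi_t)\,\ud t$.

\textbf{Step 4.} Take a sequence $\Phi^1=0,\Phi^2,\dots$ that is dense in $C_c^\infty(\R^m;\R^d)$ for the $C^1$ norm. On $\{|\Gamma_t|\le N\}$ let $\Phi_t$ be the first of $\Phi^1,\dots,\Phi^N$ that maximizes $\mu_t(\Psi_t)$, and let $\Phi_t=0$ elsewhere. Then $\mu_t(\Psi_t)$ is nonnegative and increases to $\frac12\cJ(\Gamma_t,\mu_t)$ as $N\to\infty$. Monotone convergence concludes the proof.
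\end{proof}

For the converse, let $\cC$ be the countable set of densities of the measures $\nu*N(0,s\,\mathrm{Id})$, where $s>0$ is rational and $\nu$ is a finitely supported probability measure with rational atoms and weights. For such a density $\rho$, the function $\nabla\log\rho(v)+v/s$ is bounded and Lipschitz.

\begin{proposition}\label{prop:upper}
For every elementary process $(\rho_t)$ with values in $\cC$, there is a family of policies, indexed by all $\kappa\ge1$, such that
\begin{gather}
\limsup\frac{\cI(\pi)}\kappa\le\frac12\,\E^Z\int_0^T\cJ(\Gamma_t,\rho_t)\,\ud t,\label{up1}\\
\lim\kappa^{q/2}\cL(\pi)=\E^Z\int_0^T\rho_t(\varphi_t)\,\ud t .\label{up2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: the signals.} Fix $\eps\in(0,1)$; in this proof $c$ does not depend on $\eps$ or $\kappa$. Choose an elementary $\bar\bGam=(\bar\Gamma^0,\bar\Gamma)$ with $\|\bGam-\bar\bGam\|_p\le\eps$. Take a partition $(t_i)$ common to $\bar\bGam$ and $\rho$, and write $\ut=t_i$ for $t\in(t_i,t_{i+1}]$. We have
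\[
Z_t-\bar\bGam_t(\bW_t-\bW_\ut)=\Big(Z_t-\int_0^t\bGam\,\ud\bW\Big)+\int_0^t(\bGam-\bar\bGam)\,\ud\bW+\int_0^\ut\bar\bGam\,\ud\bW .
\]
By Definition \ref{def:reg} and Lemma \ref{lem:negl}, the first and last terms on the right are $p$-negligible, and the middle one has seminorm at most $c\eps$. Hence there is a step process $J$ such that
\[
Z_t=\bar\bGam_t(\bW_t-\bW_\ut)+J_t+V_t,\qquad\cN_p(V)\le c\eps,\quad\|V\|_p<\infty .
\]

Set $C_t=\bar\Gamma_t\bar\Gamma_t^\top+\eps\,\mathrm{Id}$ and $\sigma_t=(C_t+\eps\,\mathrm{Id})^{1/2}$. Define the signal $U=(U^1,U^2)$ by $U_0=0$ and $\ud U_t=\beta_t\,\ud t+\ud B_t$, where
\begin{align*}
\beta^1_t&=-\sqrt\kappa\,\sigma_t^{-1}C_t\nabla\log\rho_t(x_t),&
x_t&=\sqrt\kappa\,\big(\bar\Gamma_t(W_t-W_\ut)-\sigma_t(U^1_t-U^1_\ut)\big),\\
\beta^2_t&=\sqrt\kappa\,w_t,&
w_t&=\sqrt\kappa\,(V_t-\eps U^2_t).
\end{align*}
The drift is Lipschitz in the path of $U$, so this equation has a unique strong solution. Let $\hat J$ be the left-continuous process obtained from $J$ by rounding each $\tau_j$ up to a multiple of $\kappa^{-2}$. Let $\bH$ be generated by $X$, $U$, $\bar\bGam$ and $\hat J$, and put
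\[
\theta_t=\bar\Gamma^0_t(X_t-X_\ut)+\sigma_t(U^1_t-U^1_\ut)+\eps U^2_t+\hat J_t .
\]
This is a policy. Its rescaled error is $e=x+w+\sqrt\kappa\,(J-\hat J)$, and $\|\sqrt\kappa\,(J-\hat J)\|_p\to0$.

\textbf{Step 2: the error.} Solving the linear equation for $U^2$ gives, with $k=\eps\kappa$,
\[
\kappa^{-1/2}w_t=\int_0^\infty k\exp(-ks)(V_t-V_{t-s})\,\ud s-\eps\int_0^t\exp(-k(t-s))\,\ud B^2_s .
\]
By Minkowski's inequality, the norms $\|\cdot\|_p$ of the two terms are at most $(\cN_p(V)+o(1))k^{-1/2}$ and $c\eps k^{-1/2}$. Thus
\begin{equation}\label{w}
\limsup\|e-x\|_p=\limsup\|w\|_p\le c\sqrt\eps .
\end{equation}
On $(t_i,t_{i+1}]$ the process $x$ starts from zero and satisfies
\[
\ud x_t=\kappa\,C_t\nabla\log\rho_t(x_t)\,\ud t+\sqrt\kappa\,(\bar\Gamma_t\,\ud W_t-\sigma_t\,\ud B^1_t),
\]
with $\bar\Gamma_t\bar\Gamma_t^\top+\sigma_t^2=2C_t$. So, under $\Q$ and given $\F_{t_i}$, it is a diffusion with generator $\rho^{-1}\Div(\rho\,C\nabla\,\cdot)$ run at speed $\kappa$, where $(C,\rho)$ ranges over a finite set. This diffusion is nondegenerate and has invariant density $\rho$. The Lyapunov functions $(1+v^\top C^{-1}v)^r$ show that its moments of all orders are bounded in time. By the ergodic theorem \cite[Chapter 4]{kha}, for every $t$ and every continuous $\psi$ of polynomial growth,
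\begin{equation}\label{erg}
\int_0^t\psi(x_s)\,\ud s\longrightarrow\int_0^t\rho_s(\psi)\,\ud s\quad\text{in }L^2(\Q).
\end{equation}
With the moment bounds, this implies $\psi(x)\to\rho(\psi)$ weakly in $L^2(\Q\otimes\ud t)$. Note also that $\theta\to Z$ in measure.

\textbf{Step 3: the information.} Under $\Q$ and given $\G_T$, the process $B$ is a Brownian motion, and the drift of $U$ is a Lipschitz nonanticipative functional of $U$ plus a square-integrable function of time. The conditional law of $U$ is therefore equivalent to Wiener measure, with the Girsanov density \cite[Theorem 7.7]{ls}. Hence $\ud\tilde\Q=\mathcal E(-\int\beta\cdot\ud B)_T\,\ud\Q$ defines a probability under which $U$ is independent of $\G_T$. Since $B$ remains a Brownian motion under $\P^\theta$,
\[
H(\P^\theta|\,\tilde\Q)=\frac12\,\E^\theta\int_0^T\big(|b_t(\theta_t)|^2+|\beta_t|^2\big)\,\ud t .
\]
By \eqref{prod}, this bounds $I(A;U\mid X)$ for every $\G_T$-measurable $A$. The number of possible paths of $(\bar\bGam,\hat J)$ grows polynomially in $\kappa$. Since $C_t\sigma_t^{-2}C_t\le C_t$, we obtain
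\[
\frac{\cI(\pi)}\kappa\le\frac12\,\E^\theta\int_0^T\big(|C_t^{1/2}\nabla\log\rho_t(x_t)|^2+|w_t|^2\big)\,\ud t+o(1).
\]
Step 2, the convergence of $D_T^\theta$ and H\"older's inequality (recall that $p>2$) give
\[
\limsup\frac{\cI(\pi)}\kappa\le\frac12\,\E^Z\int_0^T\rho_t\big(|C_t^{1/2}\nabla\log\rho_t|^2\big)\,\ud t+c\eps .
\]
As $\eps\to0$, the right-hand side tends to that of \eqref{up1}.

\textbf{Step 4: the loss.} Now let $\eps=\eps(\kappa)$ tend to zero. If it does so slowly enough, then \eqref{up1} holds, $\|e-x\|_p\to0$ by \eqref{w}, and \eqref{erg} still holds for a countable set of pairs $(t,\psi)$ chosen in advance. We take $t$ rational or equal to $T$, and $\psi$ equal to $|v|^8$ or in a countable dense subset of $C_0(\R^m)$. Then $x$ is bounded in $L^8(\Q\otimes\ud t)$, and both $x$ and $e$ have profile $\rho$.

By Assumption \ref{ass:g}, $\kappa^{q/2}g_t(Z_t-\theta_t)-\varphi_t(e_t)\to0$ in measure, and both terms are at most $c\zeta(1+|x_t|^2+|e_t-x_t|^2)$. This bound, multiplied by $D_T^\theta$, is uniformly integrable along any sequence $\kappa\to\infty$. Indeed, $D^\theta_T\zeta(1+|x|^2)$ is bounded in $L^2(\Q\otimes\ud t)$, and $D^\theta_T\zeta|e-x|^2\to0$ in $L^1(\Q\otimes\ud t)$. Applying \eqref{profile} to $\varphi\wedge N$ and letting $N\to\infty$ proves \eqref{up2}.
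\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $Z$ be a regular target, let Assumption \ref{ass:g} hold, and let $\Lambda$ be given by \eqref{lambda}. Then
\begin{equation}\label{main}
\lim_{R\to\infty}R^{q/2}\,\cD(R)=\frac{2\Lambda}{q+2}\Big(\frac{q\Lambda}{q+2}\Big)^{q/2}.
\end{equation}
Call a family $(\pi^R)$ \emph{efficient} if $\cI(\pi^R)\le R$ and $R^{q/2}\cL(\pi^R)$ converges to this limit. If $\Lambda>0$ and $\kappa=(q+2)R/(q\Lambda)$, then the rescaled errors of an efficient family are tight as $R\to\infty$. Each of their subsequential profiles $\mu$ attains the infimum defining $\lambda(\Gamma_t,\varphi_t)$, $(\Q\otimes\ud t)$-a.e.
\end{theorem}

\begin{proof}
We first show that every family of policies satisfies
\begin{equation}\label{lagr}
\liminf_{\kappa\to\infty}\big(\cI(\pi)/\kappa+\kappa^{q/2}\cL(\pi)\big)\ge\Lambda .
\end{equation}
Consider a sequence along which the expression in parentheses has a finite limit. By Assumption \ref{ass:g}(i), for $\kappa\ge r^2$ the set $\{|e|>r,\ \gamma>\gamma_0\}$ has $(\P^\theta\otimes\ud t)$-measure at most $c/(\gamma_0r^q)$. By the Cauchy--Schwarz inequality, its $(\Q\otimes\ud t)$-measure is at most $c(\gamma_0r^q)^{-1/2}$. So the errors are tight, and we may assume that they have a profile $\mu$. Assumption \ref{ass:g}(ii) gives $\kappa^{q/2}g_t(Z_t-\theta_t)-\varphi_t(e_t)\to0$ in measure. Truncating the loss, and using \eqref{profile} and Proposition \ref{prop:lower}, we see that the limit is at least
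\begin{equation}\label{energy}
\E^Z\int_0^T\Big(\frac12\cJ(\Gamma_t,\mu_t)+\mu_t(\varphi_t)\Big)\ud t\ \ge\ \Lambda .
\end{equation}

Next we show that \eqref{lagr} is sharp. Enumerate $\cC=\{\rho^1,\rho^2,\dots\}$. Each process $\frac12\cJ(\Gamma_t,\rho^l)+\rho^l(\varphi_t)$ is predictable and $(\P^Z\otimes\ud t)$-integrable. By Lemma \ref{lem:fisher}(i), their minimum over $l\le N$ decreases to $\lambda(\Gamma_t,\varphi_t)$ as $N\to\infty$. For fixed $N$, the minimizing index can be approximated in measure by elementary processes with values in $\{1,\dots,N\}$. Proposition \ref{prop:upper} and a diagonal argument thus give a family with $\cI(\pi)/\kappa+\kappa^{q/2}\cL(\pi)\to\Lambda$.

Let $(i,l)$ be a limit point of $(\cI(\pi)/\kappa,\kappa^{q/2}\cL(\pi))$ for this family. Applying \eqref{lagr} with $s\kappa$ in place of $\kappa$ gives $i/s+s^{q/2}l\ge\Lambda$ for all $s>0$, with equality at $s=1$. Hence $i=ql/2$, that is,
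\[
i=\frac{q\Lambda}{q+2},\qquad l=\frac{2\Lambda}{q+2}.
\]
The choice $\kappa=R/(i+\eps)$ shows that $\limsup R^{q/2}\cD(R)\le(i+\eps)^{q/2}l$ for every $\eps>0$. This proves \eqref{main} if $\Lambda=0$. If $\Lambda>0$, then \eqref{lagr} with $\kappa=R/i$ gives $\liminf R^{q/2}\cD(R)\ge i^{q/2}l$, and \eqref{main} follows again. Finally, for an efficient family and $\kappa=R/i$, the expression in \eqref{lagr} is at most $\Lambda+o(1)$. So the errors are tight and equality holds in \eqref{energy}.
\end{proof}

\begin{remark}\label{rem:robust}
Suppose that $g=\varphi$. The lower bound in \eqref{main} remains valid if the budget is $R+o(R)$ and the argument $Z-\theta$ of the loss is perturbed by a process that is $o(R^{-1/2})$ in measure. Indeed, such a perturbation changes neither the tightness nor the profiles of the rescaled errors.
\end{remark}

\subsection{Some special cases}
For a locally quadratic loss everything is explicit. We denote by $K^+$ the pseudo-inverse of a matrix $K$.

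\begin{corollary}\label{cor:quad}
In Theorem \ref{th:main}, let $q=2$ and $\varphi_t(v)=v^\top a_tv$, with $a_t$ symmetric and positive definite. Put
\begin{equation}\label{K}
K_t=(\Gamma_t^\top a_t\Gamma_t)^{1/2},\qquad\cK=\E^Z\int_0^T\tr K_t\,\ud t .
\end{equation}
Then $R\,\cD(R)\to\cK^2/2$. For every efficient family, $\sqrt R\,(Z-\theta)$ has the Gaussian profile
\[
N\big(0,\tfrac12\cK\,\Gamma_tK_t^+\Gamma_t^\top\big).
\]
If moreover $g=\varphi$ and $b$ does not depend on $u$, then $R\,g(Z-\theta)$ is uniformly integrable under $\P\otimes\ud t$ along every sequence $R\to\infty$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:fisher}(ii) gives $\Lambda=\sqrt2\,\cK$ and identifies the unique minimizer in \eqref{lambda}. If $\cK>0$, the first two statements follow from Theorem \ref{th:main}, where $R/\kappa=\cK/\sqrt2$. If $\cK=0$, then $R\,\cL(\pi^R)\to0$, so $\sqrt R\,(Z-\theta)\to0$ in measure by Assumption \ref{ass:g}(i). For the last statement, the nonnegative variables $R\,g(Z-\theta)$ converge in law under $\P\otimes\ud t$. Their integrals converge to $\cK^2/2$, which is also the integral of the limit, because $\tr(a_t\Gamma_tK_t^+\Gamma_t^\top)=\tr K_t$.
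\end{proof}

\begin{example}[Nonlinear stochastic control]
Let $\bG$ be generated by $\bW$, and let the cost of a policy be $\E^\theta[\xi+\int_0^Th_t(\theta_t)\,\ud t]$. Here $\xi\in L^2(\G_T,\Q)$, and $h\ge0$ is a field with $\|h(0)\|_2<\infty$. All the data may be path-dependent. The Hamiltonian $f_t(z)=\inf_u\{h_t(u)+z\cdot b_t(u)\}$ is Lipschitz in $z$, so the BSDE
\[
Y_t=\xi+\int_t^Tf_s(N_s)\,\ud s-\int_t^TN_s\cdot\ud\bW_s
\]
has a unique square-integrable solution under $\Q$ \cite{pp}. Suppose that the infimum defining $f_t(N_t)$ is attained at a regular target $Z_t$, and that
\[
g_t(v)=h_t(Z_t-v)+N_t\cdot b_t(Z_t-v)-f_t(N_t)
\]
satisfies Assumption \ref{ass:g}. Taking expectations in the BSDE under $\P^\theta$ shows that the cost of $\pi$ is $Y_0+\cL(\pi)$. The optimal cost with budget $R$ is therefore $Y_0+\cD(R)$, and \eqref{main} gives its exact first-order expansion. At a nondegenerate smooth minimum it is $Y_0+\cK^2/(2R)+o(1/R)$, with $a_t=\frac12\nabla^2g_t(0)$.
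\end{example}

We now return to equation \eqref{bsde}. From here on $b$ does not depend on $u$, and martingales are understood under $(\P,\bF)$.

\begin{ass}\label{ass:M}
We have $m=1$, and $M$ is a square-integrable c\`adl\`ag martingale with $\ud\langle M\rangle_t=a_t\,\ud t$, where $a$ is $\bG$-predictable, strictly positive and bounded.
\end{ass}

Write $|\psi|_M^2=\E\int_0^T\psi_t^2a_t\,\ud t$. Let $\xi\in L^2(\P)$, and let $f(t,y,z)$ be $\bF$-predictable and uniformly Lipschitz in $(y,z)$, with $|f(\cdot,0,0)|_M<\infty$. By \cite[Theorem 2.12]{ccr2}, for every $\bH$ equation \eqref{bsde} has a unique solution with the following properties:
\begin{itemize}
\item $Y^\bH$ is c\`adl\`ag and $\bF$-adapted, with $\E\sup_t|Y^\bH_t|^2<\infty$;
\item $Z^\bH$ is $\bH$-predictable, with $|Z^\bH|_M<\infty$;
\item $O^\bH$ is a square-integrable martingale null at zero, and $\E[O^\bH_T\int_0^T\psi\,\ud M]=0$ for every $\bH$-predictable $\psi$ with $|\psi|_M<\infty$.
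\end{itemize}
We denote by $(Y,Z,O)$ the solution for $\bH=\bF$.

The process $Z^\bH$ is dictated by the equation and cannot be chosen freely. The driver feeds its error back into the solution, a priori at the same order of magnitude. We show that this feedback is negligible when the information is efficient.

\begin{theorem}\label{th:bsde}
Let Assumption \ref{ass:M} hold, let $f$ be differentiable in $z$, and let $Z$ be a regular target. Put $\cK=\E\int_0^T\sqrt{a_t}\,|\Gamma_t|\,\ud t$. Then
\[
\lim_{R\to\infty}R\inf_{\cI(\bH)\le R}|Z^\bH-Z|_M^2=\frac{\cK^2}2 .
\]
More precisely, the filtrations $\bH=\bH^R$ of any efficient family for the loss $g_t(v)=a_tv^2$ satisfy
\[
R\,|Z^\bH-Z|^2_M\to\frac{\cK^2}2,\qquad R\,\E|O^\bH_T-O_T|^2\to\frac{\cK^2}2,\qquad R\,\E\sup_{t\le T}|Y^\bH_t-Y_t|^2\to0 .
\]
\end{theorem}

\begin{proof}
Since $(\bH,Z^\bH)$ is a policy, the lower bound follows from Corollary \ref{cor:quad}. Take an efficient family and an arbitrary sequence $R\to\infty$. Let $\Pi$ be the orthogonal projection, for $|\cdot|_M$, onto the $\bH$-predictable processes. The policies $(\bH,\Pi Z)$ are also efficient. Thus $e=\sqrt R\,(Z-\Pi Z)$ satisfies $|e|_M^2\to\cK^2/2$, and $ae^2$ is uniformly integrable under $\P\otimes\ud t$.

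\textbf{Step 1.} Put $f'_s=\partial_zf(s,Y_{s-},Z_s)$ and $G_t=\int_0^tf'_se_sa_s\,\ud s$. Then
\begin{equation}\label{holder}
|G_t-G_s|^2\le c\,|t-s|\int_0^Te_r^2a_r\,\ud r ,
\end{equation}
so $\sup_t|G_t|^2$ is uniformly integrable. Fix $t$. Lemma \ref{lem:slow} provides left-continuous adapted processes $\psi$, with at most $R$ possible paths, such that $|\psi-\I_{[0,t]}f'G|_M\to0$. Enlarging $\bH$ by $\psi$ adds at most $\log R$ to its information. For every real $r$, Corollary \ref{cor:quad} applied to the control $\Pi Z-rR^{-1/2}\psi$ gives
\[
\liminf|e+r\psi|_M^2\ge\cK^2/2=\lim|e|_M^2 .
\]
Since $|\psi|_M$ is bounded and $r$ is arbitrary, $\E\int_0^Te_s\psi_sa_s\,\ud s\to0$. Therefore
\[
\E[G_t^2]=2\,\E\int_0^tG_sf'_se_sa_s\,\ud s\longrightarrow0 .
\]
Together with \eqref{holder}, this yields $\E\sup_t|G_t|^2\to0$.

\textbf{Step 2.} Put
\[
\Delta_t=\int_0^t\big(f(s,Y_{s-},(\Pi Z)_s)-f(s,Y_{s-},Z_s)\big)a_s\,\ud s .
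\]
The density of $\sqrt R\,\Delta+G$ with respect to $a_s\,\ud s$ is bounded by $c|e_s|$. It tends to zero in measure, because $e$ is tight and $f$ is differentiable in $z$. The uniform integrability of $ae^2$ and Step 1 give
\begin{equation}\label{Delta}
R\,\E\sup_t|\Delta_t|^2\longrightarrow0 .
\end{equation}

\textbf{Step 3.} By the Galtchouk--Kunita--Watanabe decomposition we can write $O^\bH=\int(\tilde Z-Z^\bH)\,\ud M+\tilde O$, with $\tilde O$ strongly orthogonal to $M$. The orthogonality condition on $O^\bH$ says that $Z^\bH=\Pi\tilde Z$. Put $\bar Y=Y^\bH-Y+\Delta$, $\bar Z=\tilde Z-Z$ and $\bar O=\tilde O-O$. Then $\bar O$ is strongly orthogonal to $M$, and
\[
\bar Y_t=\Delta_T+\int_t^T\chi_sa_s\,\ud s-\int_t^T\bar Z_s\,\ud M_s-(\bar O_T-\bar O_t),
\]
where $|\chi|\le c(|\bar Y_-|+|\Delta|+|\Pi\bar Z|)$. For $k>0$, It\^o's formula gives
\begin{multline*}
\E\int_0^T\exp(kt)\big((k\bar Y_t^2+\bar Z_t^2a_t)\,\ud t+\ud\langle\bar O\rangle_t\big)\\
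\le\exp(kT)\,\E[\Delta_T^2]+2\,\E\int_0^T\exp(kt)|\bar Y_t\chi_t|a_t\,\ud t .
\end{multline*}
The projection $\Pi$ commutes with multiplication by bounded deterministic functions, so it is also a contraction for the weighted norm. Taking $k$ large, and then using Doob's inequality, we obtain
\[
\E\sup_t|\bar Y_t|^2+|\bar Z|_M^2+\E[\bar O_T^2]\le c\,\E\sup_t|\Delta_t|^2,
\]
with $c$ independent of $\bH$. By \eqref{Delta}, the right-hand side is $o(1/R)$. The three limits now follow from $Y^\bH-Y=\bar Y-\Delta$ and
\[
Z^\bH-Z=-R^{-1/2}e+\Pi\bar Z,\qquad O^\bH-O=\int\big(R^{-1/2}e+\bar Z-\Pi\bar Z\big)\,\ud M+\bar O .\qedhere
\]
\end{proof}

\section{Quadratic hedging under an information constraint}\label{sec:fin}

Consider a claim $\xi\in L^2(\P)$ and a discounted price process $S$. We use only strategies that are square-integrable with respect to the martingale part $M$ of $S$. If prices are observed for free, we take $X$ to generate their filtration. The process $W$ then drives the unobserved factors, and $b$ allows the expected returns to depend on them.

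First suppose that $S=M$ is a martingale in $\R^m$ with $\ud\langle M\rangle_t=a_t\,\ud t$. Assume that $a$ is $\bG$-predictable and positive definite, and that $\sup_t|a_t|$ has moments of all orders. Let $\xi=Y_0+\int_0^TZ\cdot\ud M+O_T$ be the Galtchouk--Kunita--Watanabe decomposition under full information.

\begin{proposition}\label{prop:rm}
If $Z$ is a regular target and $\cK$ is given by \eqref{K}, then
\[
\inf_{\cI(\pi)\le R}\E\Big[\Big(\xi-Y_0-\int_0^T\theta\cdot\ud M\Big)^2\Big]=\E[O_T^2]+\frac{\cK^2}{2R}+o(1/R).
\]
\end{proposition}

\begin{proof}
By orthogonality, the expectation on the left is $\E[O_T^2]+\cL(\pi)$ with $g_t(v)=v^\top a_tv$. Apply Corollary \ref{cor:quad}.
\end{proof}

\begin{example}
Let $d_0=0$, $d=m=1$, $b=0$ and $\ud S_t=\sigma S_t\,\ud W_t$, so that attention to the price is itself costly. Let $\xi$ be a call with Black--Scholes price $C(t,S_t)$. Then $Z_t=\partial_xC(t,S_t)$ satisfies $\ud Z_t=\Gamma_t(\ud W_t-\sigma\,\ud t)$, with $\Gamma_t=\sigma S_t\partial_x^2C(t,S_t)$. It is a bounded martingale under the measure with density $S_T/S_0$. Hence $\|\Gamma\|_p<\infty$ for all $p$, and $Z$ is regular by Example \ref{ex:reg}. The process $S_t^2\partial_x^2C(t,S_t)$ is a martingale on $[0,T)$, so
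\[
\cK=\sigma^2TS_0^2\,\partial_x^2C(0,S_0)=\sigma\cdot\mathrm{Vega}.
\]
The minimal hedging variance is thus asymptotic to $(\sigma\cdot\mathrm{Vega})^2/(2R)$. By comparison, Fukasawa's bound \cite{fuk} for a fully informed trader who rebalances $n$ times on average is $\cK^2/(6n)$. In this sense three nats are worth one optimally timed trade.
\end{example}

From now on let Assumption \ref{ass:M} hold, and let
\[
S=S_0+M+\int\alpha\,\ud\langle M\rangle
\]
with $\alpha$ bounded and $\bF$-predictable. By \cite[Proposition 3.10 and Remark 3.11]{ccr2}, the optimal strategy for local risk-minimization under $\bH$ is given by \eqref{bsde} with $f(t,y,z)=-\alpha_tz$. Its risky position is $Z^\bH$, its value is $Y^\bH$, and its cost process is $Y^\bH_0+O^\bH$. Theorem \ref{th:bsde} therefore has the following immediate consequence.

\begin{corollary}
Suppose that the risky position $Z$ of the optimal strategy under full information is a regular target, and put $\cK=\E\int_0^T\sqrt{a_t}\,|\Gamma_t|\,\ud t$. Over all $\bH$ with $\cI(\bH)\le R$, the infimum of $|Z^\bH-Z|_M^2$ is $\cK^2/(2R)+o(1/R)$. For efficient filtrations, the additional cost $O^\bH_T-O_T$ has variance $\cK^2/(2R)+o(1/R)$, while the value process changes only by $o(R^{-1/2})$ in $L^2(\P)$, uniformly in time.
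\end{corollary}

\subsection{Mean-variance hedging}
A mean-variance hedger can use the drift of $S$ to offset earlier errors. This lowers the price of information, by an amount that we can compute.

Assume in addition that $M$ is continuous and that the mean-variance tradeoff $\int\alpha^2\,\ud\langle M\rangle$ is deterministic. Put
\[
L_t=\exp\Big(-\int_t^T\alpha_s^2a_s\,\ud s\Big).
\]
Fix an initial capital $x_0$, and let $\mathcal R(\theta)=\E[(\xi-x_0-\int_0^T\theta\,\ud S)^2]$. Let $Z$ now denote the minimizer of $\mathcal R$ among the $\bF$-predictable $\theta$ with $|\theta|_M<\infty$. It exists because the space of terminal gains is closed when the tradeoff is bounded \cite{ms}.

\begin{theorem}
If $Z$ is a regular target, then
\[
\inf_{\cI(\pi)\le R}\mathcal R(\theta)=\mathcal R(Z)+\frac1{2R}\Big(\E\int_0^T\sqrt{L_ta_t}\,|\Gamma_t|\,\ud t\Big)^2+o(1/R).
\]
\end{theorem}

\begin{proof}
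Let $\cK$ be the expectation in the statement. It is the constant \eqref{K} for the loss $g_t(v)=L_ta_tv^2$. Given $\theta$, put
\[
G=\sqrt R\int(\theta-Z)\,\ud S,\qquad u=\sqrt R\,(\theta-Z)+\alpha G ,
\]
so that
\begin{equation}\label{G}
\ud G_t=(u_t-\alpha_tG_t)\,\ud S_t,\qquad G_0=0 .
\end{equation}
For any $u$ with $|u|_M<\infty$, Gronwall's lemma shows that the solution of \eqref{G} satisfies $\E\sup_t|G_t|^2\le c|u|_M^2$. The optimality of $Z$ and It\^o's formula for $LG^2$ (a classical computation, cf.\ \cite{sch}) give
\begin{equation}\label{excess}
R\big(\mathcal R(\theta)-\mathcal R(Z)\big)=\E[G_T^2]=\E\int_0^TL_ta_tu_t^2\,\ud t .
\end{equation}

For the lower bound, take policies with $\cI(\pi)\le R$ for which \eqref{excess} stays bounded. Lemma \ref{lem:slow} gives $\psi$, with at most $R$ paths, such that $\psi-\alpha G\to0$ in measure. The control $\theta'=\theta+R^{-1/2}\psi$ uses information at most $R+\log R$, and $\sqrt R\,(\theta'-Z)-u\to0$ in measure. By Corollary \ref{cor:quad} and Remark \ref{rem:robust}, the lower limit of \eqref{excess} is at least $\cK^2/2$.

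For the upper bound, take an efficient family $(\bH,\theta')$ for $g$. Put $u=\sqrt R\,(\theta'-Z)$ and define $G$ by \eqref{G}. The second equality in \eqref{excess} gives $\E[G_T^2]\to\cK^2/2$. Split $u$ according to whether $au^2\le N$ or $au^2>N$. Since $M$ is continuous, the first part produces solutions of \eqref{G} whose suprema are bounded in $L^4$. Since $au^2$ is uniformly integrable, the second part produces solutions whose suprema are uniformly small in $L^2$ for large $N$. Hence $\sup_t|G_t|^2$ is uniformly integrable, and Lemma \ref{lem:slow} gives $\psi$ with $|\psi-\alpha G|_M\to0$. The control $\theta=\theta'-R^{-1/2}\psi$ uses information at most $R+\log R$, and
\[
\sqrt R\int_0^T(\theta-Z)\,\ud S-G_T=\int_0^T(\alpha G-\psi)\,\ud S\longrightarrow0\quad\text{in }L^2(\P).
\]
Thus $R(\mathcal R(\theta)-\mathcal R(Z))\to\cK^2/2$. Since $R+\log R\sim R$, the proof is complete.
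\end{proof}

\appendix

\section{Technical results}\label{sec:tech}

\begin{lemma}\label{lem:negl}
Let $p\ge2$, and work under $(\Q,\bG)$.
\begin{enumerate}
\item[(i)] Every martingale $N$ null at zero satisfies $\cN_p(N)\le c\,\|[N]_T^{1/2}\|_{L^p}$.
\item[(ii)] A c\`adl\`ag adapted process whose initial value and total variation are in $L^p$ is $p$-negligible.
\item[(iii)] A purely discontinuous martingale $N$, null at zero and with $[N]_T^{1/2}\in L^p$, is $p$-negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As an element of $L^2(0,T)$, the path $\delta^{-1/2}(N_\cdot-N_{\cdot-\delta})$ equals $\int_0^T\delta^{-1/2}\I_{[s,s+\delta)}\,\ud N_s$. The integrand has norm at most one, so the Burkholder--Davis--Gundy inequality in Hilbert space applies.

(ii) Let $V$ be such a process, and regard $V_0$ as a jump at time zero. Then
\[
\frac1\delta\int_0^T|V_t-V_{t-\delta}|^2\,\ud t=\iint k_\delta(r,s)\,\ud V_r\cdot\ud V_s ,
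\]
where $\delta k_\delta(r,s)$ is the length of $[r,r+\delta)\cap[s,s+\delta)\cap[0,T]$. We have $0\le k_\delta\le1$ and $k_\delta\to\I_{\{r=s<T\}}$. Dominated convergence gives
\begin{equation}\label{fv}
\cN_p(V)\le\Big\|\Big(\sum_{t\le T}|V_t-V_{t-}|^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
Exhaust the jumps of $V$ by stopping times $\tau_j$ with disjoint graphs. Keep the first $n$ jumps, and approximate the $j$th in $L^p$ by a $\G_{\tau_j}$-measurable variable with finitely many values. This defines a step process $J$, and \eqref{fv} applied to $V-J$ shows that $\cN_p(V-J)$ can be made arbitrarily small.

(iii) Exhaust the jumps of $N$ by predictable or totally inaccessible times with disjoint graphs, and let $N^n$ be the compensated sum of the first $n$ jumps. Dual predictable projection is bounded on $L^p$, so $N^n$ has variation in $L^p$. The bracket $[N-N^n]_T$ is the sum of the squares of the remaining jumps, and it tends to zero in $L^{p/2}$. Now apply (i) and (ii).
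\end{proof}

\begin{lemma}\label{lem:fisher}
Let $\Gamma$ be an $m\times d$ matrix.
\begin{enumerate}
\item[(i)] If $\varphi$ is continuous and $0\le\varphi(v)\le c(1+|v|^2)$, then the infimum defining $\lambda(\Gamma,\varphi)$ may be restricted to $\cC$.
\item[(ii)] Let $\varphi(v)=v^\top av$ with $a$ symmetric and positive definite, and let $K=(\Gamma^\top a\Gamma)^{1/2}$. Then $\lambda(\Gamma,\varphi)=\sqrt2\tr K$. The unique minimizer is $N(0,\Sigma)$, where $\Sigma=\Gamma K^+\Gamma^\top/\sqrt2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\cJ(\Gamma,\mu)+\mu(\varphi)<\infty$. The Riesz representation theorem gives $\mathsf s\in L^2(\mu;\R^d)$ with $\cJ(\Gamma,\mu)=\mu(|\mathsf s|^2)$ and
\begin{equation}\label{score}
\mu\big(\tr(\nabla\Phi\,\Gamma)\big)=\mu(\Phi\cdot\mathsf s),\qquad\Phi\in C_c^\infty(\R^m;\R^d).
\end{equation}
Let $\chi_r(v)=\chi(v/r)$, where $\chi\in C_c^\infty(\R^m;[0,1])$ equals one near the origin.

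(i) Put $\mu_r=\chi_r^2\mu/\mu(\chi_r^2)$. Applying \eqref{score} to $\chi_r^2\Phi$ gives
\[
\cJ(\Gamma,\mu_r)\le\frac{\mu\big(|\chi_r\mathsf s-2\Gamma^\top\nabla\chi_r|^2\big)}{\mu(\chi_r^2)}\longrightarrow\cJ(\Gamma,\mu)\quad\text{as }r\to\infty .
\]
Also $\mu_r(\varphi)\to\mu(\varphi)$, so we may assume that $\mu$ has compact support. Convolution with $N(0,s\,\mathrm{Id})$ does not increase $\cJ$, which is a translation-invariant supremum of linear functionals. It changes the integral of $\varphi$ by $o(1)$ as $s\to0$. Finally, fix a rational $s>0$ and approximate $\mu$ weakly by finitely supported rational measures in a fixed ball. The smoothed densities $\rho$ and their gradients converge pointwise. They have a common Gaussian bound, and $|\nabla\log\rho(v)|\le c(1+|v|)$. Both terms in \eqref{lambda} therefore converge by dominated convergence.

(ii) Here $\mu$ has a finite second moment. Multiplying by $\chi_r$, we extend \eqref{score} to all smooth $\Phi$ with bounded gradient. For $\Phi^0(v)=\sqrt2K^+\Gamma^\top av$ this gives $\mu(\Phi^0\cdot\mathsf s)=\sqrt2\tr K$. Hence
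\[
\tfrac12\cJ(\Gamma,\mu)+\mu(\varphi)=\sqrt2\tr K+\tfrac12\mu\big(|\mathsf s-\Phi^0|^2\big)+\mu\big(\varphi-\tfrac12|\Phi^0|^2\big).
\]
The quantity $\frac12|\Phi^0(v)|^2$ is the squared norm of the orthogonal projection of $a^{1/2}v$ onto the range of $a^{1/2}\Gamma$. So the last two terms are nonnegative. They vanish exactly when $\mathsf s=\Phi^0$ and $\mu$ is carried by the range of $\Gamma$.

We have $\Gamma K^+K=\Gamma$ and $\Phi^0(\Gamma z)=\sqrt2Kz$. If $z$ has law $N(0,K^+/\sqrt2)$, then $\Gamma z$ has law $N(0,\Sigma)$, and Gaussian integration by parts shows that this law satisfies both conditions. Conversely, suppose that $\mu$ satisfies them. Taking $\Phi=\psi K^+\Gamma^\top y/\sqrt2$ in \eqref{score}, with $y\in\R^m$ arbitrary, gives $\mu(\Sigma\nabla\psi)=\mu(v\psi)$ for every smooth $\psi$ with bounded gradient. The Fourier transform of $\mu$ then solves $\nabla\hat\mu(y)=-\Sigma y\,\hat\mu(y)$, so $\mu=N(0,\Sigma)$.
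\end{proof}

\begin{lemma}\label{lem:slow}
Let Assumption \ref{ass:M} hold, and let $\beta$ be bounded and $\bF$-predictable. For $R\ge1$ let $G^R=\int u^R\,\ud M+\int v^R\,\ud t$, where $u^R$ and $v^R$ are $\bF$-predictable and $|u^R|_M^2+\E\int_0^T|v^R_t|^2\,\ud t$ is bounded in $R$. Then there are left-continuous $\bF$-adapted processes $\psi^R$, each with at most $R$ possible paths, such that $\psi^R-\beta G^R\to0$ in measure. If $\sup_t|G^R_t|^2$ is uniformly integrable, then also $|\psi^R-\beta G^R|_M\to0$.
\end{lemma}

\begin{proof}
Take a partition $(t_i)$ of mesh $\delta$, and write $\ut=t_i$ on $(t_i,t_{i+1}]$. Uniformly in $R$,
\[
\E\sup_t|G^R_t|^2\le c,\qquad\E\int_0^T|G^R_t-G^R_\ut|^2\,\ud t\le c\delta .
\]
Truncate $G^R_\ut$ at $\pm1/\delta$ and round it toward zero to a multiple of $\delta$. Multiply the result by an approximation of $\beta$ in measure that is elementary for $\bF$ and bounded by $\|\beta\|_\infty$. In this way we approximate $\beta G^R$ in measure to any prescribed accuracy, uniformly in $R$, with a number of paths that does not depend on $R$. Letting the accuracy improve slowly as $R\to\infty$ proves the first statement. The second follows because $|\psi^R|\le\|\beta\|_\infty\sup_t|G^R_t|$.
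\end{proof}

\end{document}
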